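\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\eps{\epsilon}

\begin{document}

\title[Infinitely many solitons]{Infinitely many solitons of the flow by Gauss curvature
and the dual and logarithmic Minkowski problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex hypersurfaces in $\R^{n+1}$, $n\ge2$, with constant $L_p$ dual curvature.
For $p>-n-1$ and $q\le n+1$, the origin-symmetric ones are known to be spheres.
We show that without symmetry neither uniqueness nor finiteness holds, in any dimension.
In particular, for $2\le n\le 6$ there are infinitely many smooth convex bodies,
no two related by a rotation or a dilation, whose $(n-1)$-th dual curvature measure is uniform.
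For $2\le n\le5$ the same method gives a smooth positive density
for which the logarithmic Minkowski problem has infinitely many smooth solutions.
We also prove that $q-p=n$ is the exact threshold at which uniqueness is lost
among hypersurfaces of revolution.
\end{abstract}

\maketitle

\section{Introduction}

Firey \cite{Fir} asked whether the sphere is the only closed convex hypersurface
that shrinks homothetically under the Gauss curvature flow, and he proved this under central symmetry.
The symmetry assumption was removed by Andrews \cite{And} for surfaces,
and by Brendle, Choi and Daskalopoulos \cite{BCD} in all dimensions; see also \cite{Sar}.

Li, Sheng and Wang \cite{LSW} introduced the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-f(\nu)\,r^\alpha K\,\nu
\end{equation}
of convex hypersurfaces in $\R^{n+1}$. Here $K$ is the Gauss curvature, $\nu$ the outer normal,
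$r=|X|$, and $f$ a smooth positive function on $\S^n$.
The support function $u$ of a soliton satisfies, with $p=0$ and $q=n+1-\alpha$,
\begin{equation}\label{main}
u^{1-p}\,r^{q-n-1}\det(\nabla^2u+uI)=f,\qquad r=\sqrt{u^2+|\nabla u|^2}.
\end{equation}
This is the equation of the $L_p$ dual Minkowski problem \cite{LYZ}.
It contains the dual Minkowski problem \cite{HLYZ} ($p=0$)
and the logarithmic Minkowski problem \cite{BLYZ} ($p=0$, $q=n+1$).
By a solution we mean a smooth, closed, uniformly convex hypersurface
with the origin in its interior, or its support function.

Let $f\equiv1$. Origin-symmetric solutions are spheres if $p=0$ and $0<q\le n+1$ \cite{LSW}.
Chen, Huang and Zhao \cite{CHZ} and Ivaki and Milman \cite{IM} extended this to the quadrant
\begin{equation}\label{quad}
p\ge-n-1,\qquad q\le n+1,
\end{equation}
with its corner removed. Outside the quadrant there are other symmetric solutions \cite{CCL}.

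Less is known without symmetry.
Apart from \cite{BCD} and the range $q\le p$, where the maximum principle applies,
the closest results are those of Hu and Ivaki \cite{HI}, for $-n-1<p\le-1$ and $n\le q< n+1$,
and of B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS}, for $|p|<1$ and $q$ near $n+1$.
Both are uniqueness theorems.
When $n=1$ the equation has a first integral. In that case non-circular solutions occur in \eqref{quad},
and the solutions have been classified and counted \cite{LL,LW,Tao}.

For $n\ge2$ this leaves two questions about the exponents $0<q<n+1$, $p<1$ in \eqref{quad}.
Can the symmetry assumption be removed, as it was in Firey's problem?
If not, are there at least only finitely many solutions up to rotation?
Our first theorem answers both questions in the negative, in every dimension.

\begin{theorem}\label{thmA}
Let $n\ge2$, $f\equiv1$, $p=1-\frac\alpha2$ and $q=n+1-\alpha$, where
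\begin{equation}\label{range}
(\sqrt{n-1}-1)^2<\alpha<n\qquad\text{or}\qquad n=\alpha=2 .
\end{equation}
Then \eqref{main} has infinitely many solutions $\M_j$ that are pairwise distinct
modulo orthogonal transformations.
They are hypersurfaces of revolution, and they converge in the Hausdorff distance
to a sphere passing through the origin.
Moreover, for every $N$ there are at least $N$ such distinct solutions
for all exponents sufficiently close to $(p,q)$.
\end{theorem}

The value $\alpha=2$ is allowed exactly when $2\le n\le6$.
Thus in $\R^3,\dots,\R^7$ the dual Minkowski problem with $q=n-1$ and constant density
has infinitely many solutions.
Equivalently, the flow with speed $r^2K$ has infinitely many different solitons.
The polar duals $\M_j^*$ solve \eqref{main} with exponents $(-q,-p)$, and their diameters are unbounded.
So even for constant data there is no a priori upper bound for those exponents.
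For $\alpha=2$ this concerns the $L_{1-n}$ Aleksandrov problem.

The method also applies to the $L_p$ Minkowski problem $q=n+1$.
Examples with two solutions were given in \cite{CLZ} for $p=0$ and in \cite{JLW} for negative $p$.
Li \cite{Li} found a density with infinitely many solutions at the critical exponent $p=-n-1$.
For discrete data, the finiteness of the solution set is studied in \cite{BCH}.

\begin{theorem}\label{thmB}
Let $n\ge2$, $q=n+1$, $1-n<p<1$ and $b=\frac{2n}{n+1-p}$. Assume that
\begin{equation}\label{range2}
\big((n-1)(b-1)-1\big)^2<4(1-p)\,b\,(b-1).
\end{equation}
Then there is a positive function $f\in C^\infty(\S^n)$ for which \eqref{main} has infinitely many solutions.
This applies in particular to the logarithmic Minkowski problem when $2\le n\le5$.
\end{theorem}

Next we locate the exponents at which uniqueness is lost.
A solution is said to be of revolution if it is invariant
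under all orthogonal transformations that fix some line through the origin pointwise.
Let $\mathcal T$ be the triangle
\[
p\ge-n-1,\qquad q\le n+1,\qquad q-p\ge n,
\]
with its three vertices removed.
The vertices must be excluded, since translated unit spheres, their polar duals,
and centred ellipsoids are solutions there.

\begin{theorem}\label{thmC}
Let $n\ge2$ and $f\equiv1$.
\newline
(i) If $(p,q)\in\mathcal T$, the only solution of revolution is $u\equiv1$.
\newline
(ii) For each $p\in(-n-1,1)$ there is $\delta>0$ such that a non-constant solution of revolution exists
whenever $n-\delta<q-p<n$.
\end{theorem}

For the dual Minkowski problem the threshold is therefore $q=n$.
We expect (i) to hold for all solutions, but we prove it only for those of revolution.
Theorem \ref{thmC} has the following consequence for the flow.

\begin{theorem}\label{thmD}
Let $n\ge2$, $f\equiv1$, $0<\alpha\le1$.
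Let $\M_0$ be a smooth, closed, uniformly convex hypersurface of revolution enclosing the origin.
Under \eqref{flow}, either the ratio $\max r/\min r$ is unbounded,
or the rescaled hypersurfaces converge smoothly to the unit sphere.
\end{theorem}

Our proof resembles an argument of \cite{LSW} in comparing smooth solutions with a generalised one.
There the generalised solution is a barrier that keeps the hypersurface away from the origin,
while for $\alpha<n+1$ the origin is shown to be reachable.
We compare instead with a generalised solution that passes through the origin.
The proof of Theorem \ref{thmA} has two parts:
\begin{itemize}
\item[(i)] as its distance to the origin tends to zero, a smooth local solution converges to the generalised one;
\item[(ii)] in doing so it crosses the generalised solution more and more often.
\end{itemize}
The crossings force the local solution to close up for infinitely many values of the distance.
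The same oscillation mechanism is classical for supercritical semilinear equations
\cite{JL,BN}, and we borrow it from there.
Generalised solutions of power type, as used for Theorem \ref{thmB}, go back to Chou and Wang \cite{CW}.

Section 2 reduces \eqref{main} to an ordinary differential equation and proves a shooting lemma.
Section 3 contains the estimates for part (i).
Theorems \ref{thmA} and \ref{thmB} are proved in Section 4,
and Theorems \ref{thmC} and \ref{thmD} in Section 5.

\section{Preliminaries}

Throughout the paper we write
\[
\alpha=n+1-q,\qquad \beta=n+1+p .
\]
For $f\equiv1$, equation \eqref{main} reads $K=u^{n+2-\beta}r^{-\alpha}$.
At corresponding points of $\M$ and its polar dual $\M^*$ one has
$u^*=1/r$, $r^*=1/u$ and $KK^*=(uu^*)^{n+2}$; see \cite[Section 4]{LSW}.
Hence polarity exchanges $\alpha$ and $\beta$, that is, it replaces $(p,q)$ by $(-q,-p)$.

Suppose that $u$ and $f$ depend only on the angle $\theta\in[0,\pi]$ from a fixed pole.
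The principal radii are
\[
\lambda_1=u''+u,\qquad \lambda_2=u+u'\cot\theta ,
\]
the second with multiplicity $n-1$. Differentiating gives
\begin{equation}\label{basic}
\lambda_2'=(\lambda_1-\lambda_2)\cot\theta,\qquad rr'=u'\lambda_1 .
\end{equation}
Equation \eqref{main} becomes
\begin{equation}\label{ode}
\lambda_1\lambda_2^{n-1}=\Theta(\theta,u,u'):=f\,u^{p-1}(u^2+u'^2)^{\alpha/2}.
\end{equation}
For $0<\theta<\pi$ this is a regular second order equation on the set $\{u>0,\ \lambda_2>0\}$.
Solutions of \eqref{ode} are always understood to stay in this set.
We call a solution regular at a pole if it is $C^2$ up to that pole and $u'=0$ there.

\begin{lemma}\label{pole}
For every $a>0$, equation \eqref{ode} has a unique solution near $\theta=0$
that is regular at $0$ and satisfies $u(0)=a$.
On a locally uniform interval $[0,\delta]$ it depends smoothly on $(a,p,q)$ in the $C^1$ norm, and
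\[
\lambda_1(0)=\lambda_2(0)=\Theta(0,a,0)^{1/n}.
\]
The same holds at $\theta=\pi$. A solution regular at both poles is a smooth solution of \eqref{main}.
\end{lemma}

\begin{proof}
By \eqref{basic}, $(\lambda_2^n\sin^n\theta)'=\lambda_1\lambda_2^{n-1}(\sin^n\theta)'$.
So for a regular solution, \eqref{ode} is equivalent to
\begin{equation}\label{avg}
\lambda_2^n(\theta)=\frac1{\sin^n\theta}\int_0^\theta\Theta\;d(\sin^n).
\end{equation}
Given $v\in C[0,\delta]$, put $u=a+\int_0^\theta v$ and define $\lambda_2$ by \eqref{avg},
with $v$ in place of $u'$. We must solve $v=(\lambda_2-u)\tan\theta$.
On the unit ball of $C[0,\delta]$ the right hand side is smooth in $(v,a,p,q)$,
and its norm and its Lipschitz constant in $v$ are $O(\delta)$.
The contraction principle gives existence, uniqueness and smooth dependence.

By \eqref{avg} and \eqref{ode}, both radii tend to $\Theta(0,a,0)^{1/n}$ as $\theta\to0$.
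Thus $u$ is a $C^2$ function near the pole of $\S^n$, with $\nabla^2u+uI>0$.
Such solutions of \eqref{main} are smooth \cite[Lemma 17.16]{GT}.
The other pole is treated by the substitution $\theta\mapsto\pi-\theta$.
\end{proof}

From now on $u_\eps$ denotes the solution of Lemma \ref{pole} with $u_\eps(0)=\eps$.

\begin{lemma}\label{shoot}
Let $u_*\in C^1[0,\pi]$ solve \eqref{ode} on $(0,\pi)$, be regular and positive at $\pi$,
and satisfy $u_*(0)=u_*'(0)=0$. Assume that for some $\theta_0\in(0,\pi)$:
\begin{itemize}
\item[(a)] $u_\eps$ exists on $[0,\theta_0]$ for small $\eps$,
and $(u_\eps,u_\eps')(\theta_0)\to(u_*,u_*')(\theta_0)$ as $\eps\to0$;
\item[(b)] every solution of the linearisation of \eqref{ode} at $u_*$
has infinitely many zeros in $(0,\theta_0)$.
\end{itemize}
Then there are $\eps_j\to0$ such that $u_{\eps_j}$ is a solution of \eqref{main} on $\S^n$,
and $u_{\eps_j}\to u_*$ uniformly.
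Moreover, for every $N$ and all exponents close to $(p,q)$,
at least $N$ values of $\eps$ give non-constant solutions on $\S^n$.
\end{lemma}

\begin{proof}
Consider the solutions that are regular at $\pi$, with $u(\pi)=a$ close to $u_*(\pi)$.
Since $\partial_au(\pi)=1$, we can fix $\theta_*\in(\theta_0,\pi)$
such that $\partial_au(\theta_*)\ne0$ at $a=u_*(\pi)$.
Hence there is a continuous function $g$ near $0$, with $g(0)=0$, that has the following property.
If a solution $u$ satisfies
\[
(u-u_*)'(\theta_*)=g\big((u-u_*)(\theta_*)\big),
\]
then $u$ extends to a solution regular at $\pi$.
This extension tends to $u_*$ on $[\theta_*,\pi]$ as $(u-u_*)(\theta_*)\to0$.

Let $v_\eps=u_\eps-u_*$. By (a) and continuous dependence,
$v_\eps$ is defined on $[0,\theta_*]$ for small $\eps$,
and $v_\eps\to0$ in $C^1$ on compact subsets of $(0,\theta_*]$.
The vector $(v_\eps,-v_\eps')$ equals $(\eps,0)$ at $\theta=0$.
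By uniqueness for \eqref{ode} it never vanishes.
So it has a polar angle $\Omega_\eps(\theta)$, continuous in $(\eps,\theta)$, with $\Omega_\eps(0)=0$.
At every zero of $v_\eps$ we have
\[
\Omega_\eps'=\frac{v_\eps'^2-v_\eps v_\eps''}{v_\eps^2+v_\eps'^2}=1 .
\]
Therefore $\Omega_\eps(\theta_*)\ge(N_\eps-\frac12)\pi$ whenever $v_\eps$ has $N_\eps\ge1$ zeros in $(0,\theta_*]$.

We claim that $N_\eps\to\infty$. By the mean value theorem, $v_\eps$ solves a linear equation
whose coefficients converge, locally uniformly in $(0,\theta_*]$, to those of the linearisation at $u_*$.
Divide $v_\eps$ by the length of $(v_\eps,v_\eps')(\theta_*)$.
Along any sequence $\eps\to0$, a subsequence then converges in $C^1_{loc}(0,\theta_*]$
to a non-trivial solution of the linearised equation.
By (b) the limit has infinitely many zeros, and all of them are simple. The claim follows.

Thus the continuous function $\eps\mapsto\Omega_\eps(\theta_*)$ tends to infinity as $\eps\to0$.
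So there is a sequence $\eps\downarrow0$ along which $v_\eps(\theta_*)=0$
and $v_\eps'(\theta_*)$ alternates in sign. Since $g(0)=0$, the continuous function
\[
\Phi(\eps)=v_\eps'(\theta_*)-g\big(v_\eps(\theta_*)\big)
\]
alternates in sign as well. It therefore has zeros $\eps_j\to0$.
Each $u_{\eps_j}$ is regular at both poles, and $u_{\eps_j}\to u_*$ pointwise.
As these are support functions, the convergence is uniform.

Finally, $g$ and $u_\eps$ depend continuously on the exponents.
So any finite number of sign changes of $\Phi$ persists under a small change of $(p,q)$.
The resulting solutions are non-constant, because $u(0)$ is small while $u(\pi)$ is close to $u_*(\pi)$.
\end{proof}

\section{A priori estimates}

In this section we verify condition (a) of Lemma \ref{shoot} in the setting of Theorem \ref{thmA}.
We assume that $p=1-\gamma$, where $\gamma=\alpha/2$, and that $0<\alpha<n$ or $n=\alpha=2$.
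Since $q-p=n-\gamma\ne0$, a dilation allows us to take $f=2^{-\gamma}$. Then \eqref{ode} becomes
\begin{equation}\label{odeR}
\lambda_1\lambda_2^{n-1}=R^\gamma,\qquad R=\frac{r^2}{2u}.
\end{equation}
Geometrically, $R$ is the radius of the sphere that passes through the origin
and is tangent to $\M$ at the given point.
In particular the unit sphere through the origin,
\[
u_*=1-\cos\theta,
\]
solves \eqref{odeR} on $(0,\pi]$, with $\lambda_1=\lambda_2=R=1$.

Let $u=u_\eps$ and $0<\theta\le\pi/4$. We use the variable $s=\log\sin\theta$
and denote $d/ds=\tan\theta\,d/d\theta$ by a dot. Put
\[
\sigma=\tan\theta,\qquad w=\frac{\dot u}{u},\qquad
A=\frac{2R}{\lambda_2},\qquad B=\frac{\lambda_1}{\lambda_2}.
\]
From the definitions and \eqref{odeR},
\begin{equation}\label{alg}
\lambda_2=u\Big(1+\frac w{\sigma^2}\Big),\qquad
A=\frac{\sigma^2+w^2}{\sigma^2+w},\qquad
B=\frac{R^\gamma}{\lambda_2^n}=\Big(\frac A2\Big)^\gamma\lambda_2^{\gamma-n}.
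\end{equation}
We also set
\begin{equation}\label{eta}
\eta=\frac wA-1=\frac{\sigma^2(w-1)}{\sigma^2+w^2}\le\frac{\sigma^2}4\le\frac12e^{2s}.
\end{equation}
By \eqref{basic}, $R'=(\lambda_1-R)u'/u$. Hence
\begin{equation}\label{Rl}
\dot R/R=(1+\eta)(2B-A),\qquad \dot\lambda_2/\lambda_2=B-1,
\end{equation}
and consequently
\begin{equation}\label{LV}
\begin{split}
\dot A/A&=1+B-A+\eta(2B-A),\\
\dot B/B&=\gamma(1+\eta)(2B-A)-n(B-1).
\end{split}
\end{equation}
For $u_*$ we have $(A,B)\equiv(2,1)$.
Finally, $(u'/u)'=\lambda_1/u-1-(u'/u)^2$ gives
\begin{equation}\label{w}
\dot w=(\sigma^2+w)(B-1)+w(2+\sigma^2-w).
\end{equation}

As long as $w\ge0$ we have $\eps\le u\le\lambda_2$ and $u'=(\lambda_2-u)\sigma$.
So the solution can be continued as long as $w\ge0$ and $\lambda_2$ stays bounded.

\begin{lemma}\label{enter}
There is a compact set $\mathcal K\subset(0,\infty)^2$, independent of $\eps$, with the following property.
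For small $\eps$ there is $s_\eps$, with $s_\eps\to-\infty$ as $\eps\to0$,
such that $u_\eps$ exists up to $s_\eps$ and $(A,B)(s_\eps)\in\mathcal K$.
Moreover $w\ge1$ for $s\ge s_\eps$, as long as the solution exists and $\theta\le\pi/4$.
\end{lemma}

\begin{proof}
By Lemma \ref{pole}, $\lambda_1(0)=(\eps/2)^{\gamma/n}\ge(\eps/2)^{1/2}$.
Hence, as $\theta\to0$,
\[
B\to1,\qquad \frac w{\sin^2\theta}\to c_\eps:=\frac{\lambda_1(0)}\eps-1\ge\frac12\eps^{-1/2}
\]
for small $\eps$.

Consider the initial interval on which $0<w\le1$. There $A\le1$ and $-1<\eta\le0$.
As long as $B>1/2$, the function $R$ is increasing by \eqref{Rl}.
Then \eqref{avg} gives $\lambda_2^n\le R^\gamma$, that is, $B\ge1$.
By continuity, $B\ge1$ on the whole interval.
Now \eqref{w} yields $\dot w\ge w(2-w)$, and so
\[
\frac w{2-w}\ge\frac{c_\eps}2\sin^2\theta .
\]
The solution cannot cease to exist while $0<w\le1$, by \eqref{alg} and $\dot u=wu$.
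Therefore $w$ reaches $1$ at some $s_1$ with
\begin{equation}\label{s1}
e^{s_1}\le2\eps^{1/4},\qquad A(s_1)=1,\qquad B(s_1)\ge1 .
\end{equation}
By \eqref{w}, $\dot w=(1+\sigma^2)B>0$ whenever $w=1$. Hence for $s\ge s_1$,
\begin{equation}\label{after}
w\ge1,\qquad 1\le A\le w,\qquad \eta\ge0 .
\end{equation}
We now distinguish two cases.

Case (i), $\alpha<n$. For $s\le s_1$, \eqref{LV} gives $\dot B/B\le n-(n-\alpha)B$.
Hence $B(s_1)\le n/(n-\alpha)$, and we take $s_\eps=s_1$.

Case (ii), $n=\alpha=2$. Now $B=A/(2\lambda_2)$, so $\lambda_2(s_1)\le1/2$ and
\begin{equation}\label{l2}
\dot\lambda_2=\frac A2-\lambda_2 .
\end{equation}
By \eqref{after}, $\dot\lambda_2\le\dot u/(2u)$ for $s\ge s_1$. Put $\ell=\log(1/\eps)$.
Since $\eps\le u\le\lambda_2$, integration gives
\[
\lambda_2\le\frac12+\frac12\log\frac{\lambda_2}\eps\le\frac{\lambda_2}2+\frac\ell2 .
\]
Thus $\lambda_2\le\ell$, and the solution exists up to $\theta=\pi/4$.
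Also $A\ge1$ and \eqref{l2} give $\lambda_2\ge1/4$ for $s\ge s_1+1$.

We claim that $A\le4$ and $\lambda_2\le3$ at some point $s_\eps$ of $[s_1+1,\,s_1+3+\log\ell]$.
By \eqref{s1}, the right end of this interval tends to $-\infty$, so the claim completes the proof.

Let $I=[s_1+1,s_1+2]$. If $\lambda_2\le1$ on $I$, then $\int_IA\,ds\le4$ by \eqref{l2},
and the claim holds at a point of $I$.
Otherwise $\lambda_2(s_2)>1$ for some $s_2\in I$. Let $J=[s_2,\,s_2+1+\log\ell]$.
If $\lambda_2$ returns to $1$ in $J$, then $\dot\lambda_2\le0$ at the first such point, and so $A\le2$ there.

In the remaining case $\lambda_2>1$ on $J$, which means $2B<A$.
Then \eqref{LV} and $\eta\ge0$ give $\dot A\le A-A^2/2$. Therefore
\[
A\le\frac2{1-e^{-(s-s_2)}}\le4\qquad\text{for } s\in J,\ s\ge s_2+1 .
\]
On this part of $J$ we have $\dot\lambda_2\le2-\lambda_2$.
Hence $\lambda_2\le2+\ell e^{-\log\ell}=3$ at the right end of $J$.
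\end{proof}

\begin{lemma}\label{conv}
There is $\theta_0\in(0,\pi/4]$ such that $u_\eps$ exists on $[0,\theta_0]$ for small $\eps$, and
$(u_\eps,u_\eps')(\theta_0)\to(u_*,u_*')(\theta_0)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For $\eta=0$, \eqref{LV} is a Lotka--Volterra system. We use its classical Lyapunov function
\[
V=\gamma\Big(A-2-2\log\frac A2\Big)+(B-1-\log B).
\]
This function is proper on $(0,\infty)^2$, and on compact sets it is comparable to $X^2+Y^2$,
where $X=A-2$ and $Y=B-1$. From \eqref{LV},
\begin{equation}\label{V}
\dot V=-\gamma X^2-(n-\alpha)Y^2+\gamma\eta\,(2Y-X)(X+Y).
\end{equation}

Let $V_0=\max_{\mathcal K}V$. By \eqref{eta}, \eqref{after} and \eqref{V},
we have $\dot V\le Ce^{2s}V$ for $s\ge s_\eps$, as long as $V\le2V_0+1$.
Here $C$ is independent of $\eps$.
Choose $s_0=\log\sin\theta_0$, with $\theta_0\le\pi/4$, so that $\exp(Ce^{2s_0}/2)\le2$. Then
\begin{equation}\label{gron}
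V(s)\le2V(s')\qquad\text{for } s_\eps\le s'\le s\le s_0 .
\end{equation}
In particular $B$ stays bounded. By \eqref{Rl}, $\lambda_2$ does not blow up,
so $u_\eps$ exists up to $\theta_0$.

Now consider \eqref{LV} with $\eta=0$. By \eqref{V}, $V$ is non-increasing,
and $\dot V=0$ forces $A=2$. The only orbit contained in $\{A=2\}$ is the point $(2,1)$.
By LaSalle's principle every orbit converges to $(2,1)$.
Since $V$ is monotone along orbits, the convergence is uniform for initial points in $\mathcal K$.
Thus for any $\delta>0$ there is $L$ such that $V<\delta$ at time $L$ on all these orbits.

For the actual solution, $\eta\to0$ uniformly on $[s_\eps,s_\eps+L]$, because $s_\eps\to-\infty$.
Hence $V(s_\eps+L)<2\delta$ for small $\eps$, and $V(s_0)<4\delta$ by \eqref{gron}.
This proves that $(A,B)(s_0)\to(2,1)$.

By \eqref{alg}, $A$ is a strictly increasing function of $w\in[1,\infty)$,
and $A,B$ determine $\lambda_2$. So $w$ and $\lambda_2$ converge at $s_0$ to their values for $u_*$.
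The same then holds for $u$ and for $u'=wu/\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\begin{proof}[Proof of Theorem \ref{thmA}]
We apply Lemma \ref{shoot} to \eqref{odeR} and $u_*=1-\cos\theta$.
Condition (a) is Lemma \ref{conv}. The linearisation of \eqref{odeR} at $u_*$ is
\[
v''+\Big((n-1)\cot\theta-\gamma\cot\frac\theta2\Big)v'
+\Big(n-\gamma+\frac\gamma{1-\cos\theta}\Big)v=0 .
\]
It has a regular singular point at $\theta=0$, with indicial equation
\[
k^2+(n-2-\alpha)k+\alpha=0 .
\]
The roots are non-real if and only if
\[
(\sqrt\alpha-1)^2<n-1<(\sqrt\alpha+1)^2 .
\]
The first inequality holds because $0<\alpha\le n$ and $n\ge2$.
The second follows from \eqref{range}.
Writing the roots as $k_1\pm ik_2$, every non-trivial real solution has the form
\[
v=c\,\theta^{k_1}\big(\cos(k_2\log\theta+c')+o(1)\big)\qquad\text{as }\theta\to0,
\]
with $c\ne0$. So condition (b) holds.

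Lemma \ref{shoot} now gives solutions $u_{\eps_j}\to u_*$, as well as the statement on nearby exponents.
When $n\ge2$, a non-constant function on $\S^n$ has at most one axis of revolution.
Hence at most two values of $\eps$ can give solutions that differ by an orthogonal transformation.
A dilation restores $f\equiv1$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Here $\alpha=0$ and $1<b<2$. For $\theta<\pi/2$ write $u=U(\sigma)\cos\theta$, with $\sigma=\tan\theta$.
Then $\lambda_1=U''/\cos^3\theta$ and $\lambda_2=U'/\sin\theta$.
We take $f=(\cos\theta)^{-\beta}$ for $\theta\le\pi/4$. On this interval \eqref{ode} becomes
\begin{equation}\label{U}
U''\,(U'/\sigma)^{n-1}=U^{p-1}.
\end{equation}
It has the solution $U_*=c\,\sigma^b$, where $c^{\,n+1-p}\,b^n(b-1)=1$.

We first define $f$ on the rest of the sphere.
Let $\lambda_*$ be the radius $\lambda_1$ of $U_*(\tan\theta)\cos\theta$ on $(0,\pi/4]$.
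It is integrable at $0$ because $b>1$.
Extend it to a smooth positive function on $(0,\pi]$ which is constant near $\pi$
and satisfies $\int_0^\pi\lambda_*\cos\theta\,d\theta=0$. Put
\[
u_*(\theta)=\int_0^\theta\lambda_*(\tau)\sin(\theta-\tau)\,d\tau .
\]
Then $u_*=U_*\cos\theta$ on $[0,\pi/4]$, and $u_*>0$ on $(0,\pi]$. Its radii are
\[
\lambda_1=\lambda_*,\qquad \lambda_2=\frac1{\sin\theta}\int_0^\theta\lambda_*\cos\tau\,d\tau>0 .
\]
Near $\theta=\pi$ it describes a piece of a sphere centred on the axis.
So $f=u_*^{1-p}\lambda_1\lambda_2^{n-1}$ is a smooth positive function on $\S^n$.
It agrees with $(\cos\theta)^{-\beta}$ for $\theta\le\pi/4$, and $u_*$ solves \eqref{ode}.

Next we verify (a) with $\theta_0=\pi/4$.
Let $U_1$ be the solution of \eqref{U} with $U_1(0)=1$ and $U_1'(0)=0$.
Since $(U_1')^n=n\int_0^\sigma\tau^{n-1}U_1^{p-1}d\tau\le\sigma^n$, it exists for all $\sigma>0$.
As functions of $\log\sigma$, the positive quantities $A=\sigma U_1'/U_1$ and $B=\sigma U_1''/U_1'$ satisfy
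\[
\dot A=A(1+B-A),\qquad \dot B=B\big(n-(1-p)A-nB\big).
\]
The equilibrium is $(b,b-1)$. The function
\[
V=(1-p)(A-b\log A)+B-(b-1)\log B
\]
is proper on $(0,\infty)^2$, and
\[
\dot V=-(1-p)(A-b)^2-n(B-b+1)^2 .
\]
Hence $(A,B)\to(b,b-1)$ as $\sigma\to\infty$.
By \eqref{U}, $U_1^{n+1-p}=\sigma^{2n}/(A^nB)$, so that $U_1/U_*\to1$ and $U_1'/U_*'\to1$.
By scaling, $u_\eps$ corresponds to $U_\eps(\sigma)=\eps\,U_1(\eps^{-1/b}\sigma)$. This gives (a).

The linearisation of \eqref{U} at $U_*$ is an Euler equation, with indicial equation
\[
k^2+\big((n-1)(b-1)-1\big)k+(1-p)\,b\,(b-1)=0 .
\]
By \eqref{range2} its roots are non-real, which gives (b). Lemma \ref{shoot} now applies.
For $p=0$, condition \eqref{range2} reads $n(n-3)^2<8(n-1)$, and this holds for $2\le n\le5$.
\end{proof}

\section{Proofs of Theorems \ref{thmC} and \ref{thmD}}

Let $f\equiv1$ and $(p,q)\in\mathcal T$.
Then $\alpha,\beta\ge0$, $0<\alpha+\beta\le n+2$, and $q-p=2n+2-\alpha-\beta$.
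Let $u(\theta)$ be a solution of revolution, and put
\[
\chi=\arctan\frac{u'}u,\qquad \varphi=\theta+\chi,\qquad \omega=\varphi'=\frac{u\lambda_1}{r^2}>0 .
\]
The angle $\varphi$ is the polar angle of the point of $\M$ whose normal has angle $\theta$. We have
\[
u=r\cos\chi,\qquad r\sin\varphi=\lambda_2\sin\theta,\qquad
\frac{u'}u=\tan\chi,\qquad \frac{r'}r=\omega\tan\chi .
\]
Equation \eqref{ode} takes a form in which $\M$ and $\M^*$ play symmetric roles:
\begin{equation}\label{sym}
u^p\sin^{n-1}\theta=r^q\sin^{n-1}\varphi\;\varphi'=:m .
\end{equation}

The first lemma rests on an identity of Kazdan--Warner type; compare \cite{CW}.

\begin{lemma}\label{mono}
If $u\not\equiv1$, then $\chi\ne0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
By the symmetry $\theta\mapsto\pi-\theta$, it suffices to consider $(0,\pi/2]$.
If $u''(0)=0$, then $\lambda_1(0)=u(0)$. By Lemma \ref{pole} and $q\ne p$,
this forces $u(0)=1$ and $u\equiv1$. So $\chi\ne0$ for small $\theta>0$.

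Using \eqref{sym} and the formula
$\sin^2\varphi-\sin^2\theta=\frac12\tan\chi\,(\sin2\theta+\sin2\varphi)$, we find
\begin{align*}
&\big(u^p\sin^n\theta\cos\theta-r^q\sin^n\varphi\cos\varphi\big)'\\
&\qquad=m\Big[(n+1)(\sin^2\varphi-\sin^2\theta)+\tfrac12\tan\chi\,(p\sin2\theta-q\sin2\varphi)\Big]\\
&\qquad=\tfrac12\,m\tan\chi\,\big(\beta\sin2\theta+\alpha\sin2\varphi\big).
\end{align*}
Suppose that $\chi$ has a first zero $\theta_1\in(0,\pi/2]$.
At this point $\varphi=\theta_1$, $r=u$ and $u^p=u^q\omega$. Integrating over $(0,\theta_1)$ gives
\[
\big(u^q\chi'\sin^n\theta\cos\theta\big)(\theta_1)
=\frac12\int_0^{\theta_1}m\tan\chi\,\big(\beta\sin2\theta+\alpha\sin2\varphi\big)\,d\theta .
\]
Since $\varphi$ is increasing, both $\theta$ and $\varphi$ lie in $(0,\pi/2)$ under the integral.
So the right hand side is non-zero and has the sign of $\chi$ on $(0,\theta_1)$.
The left hand side is zero or has the opposite sign. This is a contradiction.
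\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Suppose that $u\not\equiv1$. By Lemma \ref{mono}, after exchanging the poles if necessary,
$\chi>0$ on $(0,\pi)$. We compare $\lambda_1/\lambda_2$ with the function
\[
F(\chi)=\frac1{\tan^n\chi}\int_0^\chi\Big(\frac{\cos\tau}{\cos\chi}\Big)^\alpha d(\tan^n\tau),
\qquad 0<\chi<\frac\pi2 .
\]
It is strictly increasing in $\alpha$.
It equals $1$ for $\alpha=0$, and $\cos^{-2}\chi$ for $\alpha=n+2$. Hence
\begin{equation}\label{F}
1\le F\le\cos^{-2}\chi ,
\end{equation}
and both inequalities are strict if $0<\alpha<n+2$. Moreover $F-1=O(\chi^2)$ as $\chi\to0$, and
\[
\frac1F\frac{dF}{d\chi}=\alpha\tan\chi-G,\qquad\text{where }\ G=\frac{n(F-1)}{F\sin\chi\cos\chi}.
\]

Let $E=\lambda_1/(\lambda_2F(\chi))$. This is a positive continuous function on $[0,\pi]$.
By \eqref{basic} and \eqref{ode},
\[
\Big(\log\frac{\lambda_1}{\lambda_2}\Big)'=(p-1+\alpha\omega)\tan\chi-n(EF-1)\cot\theta .
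\]
Since $\chi'=\omega-1$, it follows that
\[
\frac{E'}E=(p-1+\alpha)\tan\chi+G(\omega-1)-n(EF-1)\cot\theta .
\]
Now $\omega=EF\cos^2\chi\,(1+\tan\chi\cot\theta)$, and so
\[
G\omega=nE(F-1)(\cot\chi+\cot\theta).
\]
Using also $n(F-1)\cot\chi=GF\cos^2\chi$, we obtain
\begin{equation}\label{E}
\frac{E'}E=-\Lambda+n(E-1)\big[(F-1)\cot\chi-\cot\theta\big],
\end{equation}
where
\[
\Lambda=(q-p-n)\tan\chi+G\,(1-F\cos^2\chi).
\]
By \eqref{F}, both terms of $\Lambda$ are non-negative.
If $q-p>n$, the first is positive.
If $q-p=n$, then $0<\alpha<n+2$ because the vertices are excluded, and the second is positive.
Thus $\Lambda>0$ on $(0,\pi)$.

The function $(F-1)\cot\chi$ is bounded on $(0,\pi)$. Put
\[
W(\theta)=\sin^n\theta\,\exp\Big(-n\int_0^\theta(F-1)\cot\chi\Big).
\]
Then \eqref{E} can be written as
\[
\big((1-E^{-1})\,W\big)'=-\frac{\Lambda W}E<0\qquad\text{on }(0,\pi).
\]
But $(1-E^{-1})W$ vanishes at both poles. This contradiction proves (i).

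(ii) Fix $p$ and let $q_0=p+n$, so that $q_0<n+1$.
For small $v\in C^{2,1/2}(\S^n)$ depending only on $\theta$, let $\mathcal F(q,v)\in C^{1/2}(\S^n)$
be the logarithm of the left hand side of \eqref{main} at $u=1+v$. Then
\[
\mathcal F(q,0)=0,\qquad D_v\mathcal F(q,0)=\Delta+q-p .
\]
At $q=q_0$ the kernel of this operator is spanned by $\cos\theta$,
and its range consists of the functions orthogonal to $\cos\theta$.
Also $\partial_qD_v\mathcal F(q_0,0)\cos\theta=\cos\theta$ does not lie in the range.
These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}.
It gives a continuous curve $(q(\tau),v_\tau)$ of zeros of $\mathcal F$,
with $q(0)=q_0$ and $v_\tau=\tau\cos\theta+o(\tau)$.

For small $\tau\ne0$ these solutions are smooth and non-constant.
By (i), $(p,q(\tau))\notin\mathcal T$, and hence $q(\tau)<q_0$.
By continuity, the values $q(\tau)$ cover an interval $(q_0-\delta,q_0)$.
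\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Here $p=0$ and $n\le q<n+1$, so $(p,q)\in\mathcal T$.
Rescale $\M_0$ so that the integral of $r^q$ over the radial directions equals $|\S^n|$,
and pass to the normalised flow
\[
u_t=-r^\alpha K+u .
\]
We use three facts from \cite{LSW}, none of which requires symmetry.
\begin{itemize}
\item The integral of $r^q$ is preserved (proof of Lemma 3.3 there).
\item The functional $\int\log u\,dx-\frac1q\int r^q\,d\xi$
decreases at the rate $\int u_t^2/(ur^\alpha K)\,dx$ (Lemma 2.1 there).
\item Positive upper and lower bounds for $u$ imply such bounds for the principal curvatures,
and hence long time existence with uniform bounds on all derivatives (Section 4 there).
\end{itemize}

Suppose that $\max r/\min r$ is bounded.
By the first fact, $u$ is bounded above and below by positive constants.
By the other two, the flow exists for all time with uniform bounds,
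and $\int_0^\infty\!\int u_t^2\,dx\,dt<\infty$. Hence $u_t\to0$ uniformly.
Every limit point of $u(\cdot,t)$ is therefore a solution of \eqref{main}.
It is of revolution, since the flow preserves this symmetry.
By Theorem \ref{thmC} it equals $1$. Thus $u(\cdot,t)\to1$ smoothly.
\end{proof}

\end{document}
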